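\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Conditioning an arbitrary Markov process]{Conditioning an arbitrary Markov process on its location at a large random time}
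\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evans and Hening showed that a Borel right process, conditioned to be at a state $a$ at an independent exponential time and killed then, converges as the rate tends to $0$, provided that $a$ is regular, transient and accessible from everywhere. We remove all three hypotheses. For every Borel right process and every initial law, the conditioned process converges for almost every location, and also at each individual state that can be hit. No reference measure, duality or irreducibility is needed.

The limit is Markov. At transient locations it is a normalized Campbell measure, and at recurrent locations it is the original process conditioned on its ergodic class. The exceptional null set of locations cannot be removed.

We also determine which random times can replace the exponential ones: among times with bounded unimodal densities for general processes, and among all independent times for irreducible Markov chains. Gamma times give a limit for every process if and only if their shape parameter is at most $1$.
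\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $S\subset\bR_+$ be a random set and $\zeta_\lambda$ an independent exponential time with rate $\lambda$. Conditioning on $\{\zeta_\lambda\in S\}$ reweights the law of $S$ by $\int_S e^{-\lambda t}\,dt$. If the Lebesgue measure of $S$ has finite positive mean, monotone convergence gives a limit as $\lambda\downarrow0$. If the mean is infinite, there may be no limit. For instance, let $S$ be $A$ or $\bR_+\setminus A$ with equal probabilities, where $\lambda\int_Ae^{-\lambda t}\,dt$ oscillates.

Evans and Hening \cite{EH} treat the finite mean case when $S$ is the set of times that a Borel right process $X$ spends at a state $a$, with local time in place of Lebesgue measure. Put $T_a:=\inf\{t>0:X_t=a\}$ and $K_a:=\sup\{t\ge0:X_t=a\}$, with $\sup\emptyset=0$. They assume that
\[
\bP^a\{K_a<\infty\}=1,\qquad \bP^a\{T_a=0\}=1,\qquad \bP^x\{T_a<\infty\}>0\ \text{ for all }x.
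\]
Their main theorem identifies the limit as $X$ conditioned on $\{T_a<\infty\}$ and killed at $K_a$.

These assumptions exclude all recurrent processes and all processes that do not hit points. Yet the law of $X$ given $X_{\zeta_\lambda}=a$ makes sense for any process and almost every $a$. The following example shows what a general theorem has to look like.

\begin{example}\label{ex:bits}
Let the state space be $\{0,1\}^{\mathbb N}$. Start from the fair coin tossing measure $\mu$, and at rate $1$ insert an independent fair bit at the front of the current sequence. The number of jumps before $\zeta_\lambda$ is geometric and independent of $X_{\zeta_\lambda}$. Hence the law of $X_0$ given $X_{\zeta_\lambda}=a=(a_1,a_2,\dots)$ is
\[
\sum_{n\ge0}\frac{\lambda}{(1+\lambda)^{n+1}}\,\delta_{(a_{n+1},a_{n+2},\dots)},
\]
and this is the only version that is weakly continuous in $a$. By the ergodic theorem it converges weakly to $\mu$ for almost every $a$. It has no limit if $a$ consists of alternating blocks of zeros and ones whose lengths grow fast enough. It never converges to $\mu$ in total variation, because it is purely atomic.
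\end{example}

So a general theorem must allow a null set of exceptional locations, and it cannot assert convergence in total variation. We show that, with these two concessions, the limit always exists.

Throughout, $X$ is a Borel right process \cite{Sh} with Lusin state space $E$, realized on the space $\Omega$ of right continuous paths. A cemetery, if there is one, is treated as an absorbing state. The raw $\sigma$-fields are $\cF^0_t$ and $\cF^0$, the augmented filtration is $(\cF_t)$, and the shifts are $\theta_t$. We fix an initial law $\mu$ and write $\bP:=\bP^\mu$. Square brackets denote integrals.

Call a random measure $M$ on $(0,\infty)$ \emph{admissible} if $M((0,t])$ is $\cF_t$-measurable for all $t$ and, outside a set that is null for every initial law,
\begin{itemize}
\item $M$ is finite on bounded sets and has no atom of mass greater than $1$,
\item $M(\theta_s\omega,B)=M(\omega,s+B)$ for all $s\ge0$ and Borel $B\subset(0,\infty)$.
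\end{itemize}
The main example is Lebesgue measure. Others are the local time at a regular state \cite[Section V.3]{BG} and the counting measure of the visits to an irregular state, whose times form a renewal sequence. We assume that $\bP\{M\ne0\}>0$. We write $|M|$ for the total mass and put $M_B(dt):=\ind_B(X_t)M(dt)$.

The \emph{Campbell measure} of $M$ is $W(d\omega,dt):=\bP(d\omega)M(\omega,dt)$, and $\xi(\omega,t):=t$. Let $\rho$ be a probability measure on $E$ with the same null sets as $W\{X_\xi\in\cdot\}$. ``Almost every $a$'' always refers to $\rho$. In Section~\ref{s:campbell} we show that
\begin{equation}\label{e:disint}
W=\int_E\rho(da)\,W^a,\qquad W^a\text{ carried by }\{X_\xi=a\},
\end{equation}
and that for almost every $a$ the probability measures
\[
\bQ^a_\lambda:=\frac{e^{-\lambda\xi}\,W^a}{W^a[e^{-\lambda\xi}]},\qquad\lambda>0,
\]
are well defined. When $M$ is Lebesgue measure, $\bQ^a_\lambda$ is the conditional law of $(X,\zeta_\lambda)$ given $X_{\zeta_\lambda}=a$, in the essentially unique version that is continuous in $\lambda$. When $M$ is the local time at $a$, we have $\rho=\delta_a$ and we recover the conditioning of \cite{EH}.

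Split $E$ into recurrent and transient locations:
\[
C:=\{a:W^a[1]=\infty\},\qquad D:=E\setminus C.
\]
The Borel sets $B\subset C$ with $\bP\{M_B\ne0,\ M_{C\setminus B}\ne0\}=0$ form a $\sigma$-field $\cI$ on $C$. Choose an $\cI$-measurable $\pi:C\to[0,1]$ that generates $\cI$ up to $\rho$-null sets. Its level sets are the \emph{ergodic classes}. Considering the sets $\{\pi\le r\}$ with $r$ rational, we see that almost surely on $\Gamma:=\{M_C\ne0\}$ the function $t\mapsto\pi(X_t)$ is $M_C$-a.e.\ equal to a single value $\Pi$. Put $\Pi:=-1$ off $\Gamma$. The law of $\Pi$ on $\Gamma$ is equivalent to the image of $\rho|_C$ under $\pi$. So for almost every $a$ we may define a probability measure on $\Omega\times(0,\infty]$ by
\[
\bQ^a_0:=
\begin{cases}
W^a/W^a[1],&a\in D,\\
\bP(\,\cdot\mid\Pi=\pi(a))\otimes\delta_\infty,&a\in C.
\end{cases}
\]
Our main result is proved in Section~\ref{s:limit}, using a ratio ergodic theorem from Section~\ref{s:ratio}.

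\begin{theorem}\label{t:main}
Let $X$ be any Borel right process, $\mu$ any initial law, and $M$ any admissible random measure.
\begin{itemize}
\item[(i)] For almost every $a\in D$, $\bQ^a_\lambda\to\bQ^a_0$ in total variation as $\lambda\downarrow0$.
\item[(ii)] Let $F$ be bounded and $\cF^0$-measurable. For almost every $a\in C$, as $\lambda\downarrow0$ we have $\bQ^a_\lambda\{\xi\le t\}\to0$ for all $t$, and
\[
\bQ^a_\lambda[F]\longrightarrow\bQ^a_0[F]=\bP[F\mid\Pi=\pi(a)].
\]
\item[(iii)] The limit, killed at $\xi$, is Markov and homogeneous in time. That is, for each $s>0$ there is a kernel $p_s(y,a;dz)$ such that, for each $t\ge0$ and almost every $a$,
\[
\bQ^a_0[Zf(X_{t+s});\,\xi>t+s]=\bQ^a_0[Z\,p_s(X_t,a;f);\,\xi>t]
\]
for all bounded $\cF^0_t$-measurable $Z$ and bounded Borel $f$.
\end{itemize}
\end{theorem}

If the paths are c\`adl\`ag, we can apply (ii) to a countable convergence determining class. Then, for almost every $a$, $\bQ^a_\lambda\to\bQ^a_0$ weakly for the Skorokhod topology.

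In Section~\ref{s:doob} we show that densities give a stronger mode of convergence and make the limit a Doob $h$-transform. For Lebesgue measure, the hypothesis below says that the resolvent has a density.

\begin{theorem}\label{t:density}
Suppose that the measures $B\mapsto\bP^y[|M_B|]$, $y\in E$, are absolutely continuous with respect to one $\sigma$-finite measure $m$. Let $r(y,a)\in[0,\infty]$ be a jointly measurable density. Then $C$ is, up to a null set, a countable union of ergodic classes $C_i$ with $\rho(C_i)>0$. Put
\[
h_a(y):=r(y,a)\ \text{ for }a\in D,\qquad h_a(y):=\bP^y\{|M_{C_i}|=\infty\}\ \text{ for }a\in C_i.
\]
For each $t\ge0$ and almost every $a$,
\begin{equation}\label{e:h}
\lim_{\lambda\downarrow0}\bQ^a_\lambda[Z;\,\xi>t]=\bQ^a_0[Z;\,\xi>t]=\frac{\bP[Z\,h_a(X_t)]}{\bP[h_a(X_0)]},
\end{equation}
uniformly over $\cF^0_t$-measurable $Z$ with $|Z|\le1$.
\end{theorem}

In particular, the conclusion of \cite{EH} holds at every state that can be hit.

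\begin{corollary}\label{c:point}
Let $\bP\{T_a<\infty\}>0$. Let $M$ be the local time at $a$ if $a$ is regular, and the counting measure of the visits to $a$ otherwise. Then, for all $t\geq0$ and uniformly over $Z$ as above,
\[
\lim_{\lambda\downarrow0}\bQ^a_\lambda[Z;\,\xi>t]=\bP[Z;\,K_a>t\mid T_a<\infty].
\]
\end{corollary}

Sections~\ref{s:unimodal} and~\ref{s:chains} ask which independent random times, or \emph{clocks}, can replace $\zeta_\lambda$. A clock with density $w$ leads to $\bQ^a_w:=w(\xi)W^a/W^a[w(\xi)]$. We call $w$ \emph{unimodal} if every set $\{w>r\}$ is an interval. A statement about the limit of a sequence includes the assertion that its terms are eventually defined.

\begin{theorem}\label{t:unimodal}
Let $w_n$ be bounded unimodal probability densities on $(0,\infty)$. Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{t:main} hold for $\bQ^a_{w_n}$ as $n\to\infty$, for all $X$, $\mu$ and $M$, if and only if
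\begin{equation}\label{e:flat}
\lim_n\frac{w_n(t)}{w_n(1)}=1\ \text{ for all }t>0,\qquad\limsup_n\,\sup_{t>0}\frac{w_n(t)}{w_n(1)}<\infty.
\end{equation}
\end{theorem}

By a \emph{chain} we mean an irreducible minimal Markov chain in continuous time on a countable set, with finite jump rates and possibly with killing. For chains we need no assumption on the clocks.

\begin{theorem}\label{t:chains}
Let $\zeta_n$ be clocks with arbitrary laws $\nu_n$ on $(0,\infty)$, and put $\beta_n:=\sup_t\nu_n([t,t+1])$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{e:chainlimit}
\bP^x[Z;\,\zeta_n>t\mid X_{\zeta_n}=a]\longrightarrow\bP^x[Z;\,K_a>t\mid T_a<\infty]
\end{equation}
for every chain, all states $x,a$, all $t\geq0$ and all bounded $\cF^0_t$-measurable $Z$ if and only if
\begin{equation}\label{e:flat2}
\lim_n\frac{\nu_n((0,t])}{\nu_n((0,1])}=t\ \text{ for all }t>0,\qquad\limsup_n\frac{\beta_n}{\nu_n((0,1])}<\infty.
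\end{equation}
\item[(ii)] Suppose that, along some subsequence, $\nu_n((0,t])/\beta_n\to0$ for all $t$. Then there is a transient chain for which the left side of \eqref{e:chainlimit} has no limit for some $x,a,t,Z$.
\end{itemize}
\end{theorem}

The exponential law turns out to be the borderline case in the gamma family.

\begin{corollary}\label{c:gamma}
Let $\zeta$ be a gamma clock with shape $k>0$ and rate $\lambda$. The following holds if and only if $k\le1$: for all $X$, $\mu$, $t$ and bounded $\cF^0_t$-measurable $Z$, the quantity $\bP[Z;\,\zeta>t\mid X_\zeta=a]$ converges as $\lambda\downarrow0$ for almost every $a$.
\end{corollary}

We now describe what is owed to earlier work. Part (i) of Theorem~\ref{t:main} is the argument of \cite{EH}, applied after a disintegration. Transforms by Green functions go back to Doob \cite{Do}, and the Palm interpretation of bridges is developed in \cite{FPY}.

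The substance of the theorem is part (ii). Section~\ref{s:ratio} adapts to Markov renewal kernels the classical proof of the Chacon--Ornstein theorem and the identification of its limit; see \cite{CO,Ch} and \cite[Chapter 3]{Kr}. Versions for semigroups, which correspond to Lebesgue measure here, are in \cite{AC,FS}. Ratio limit theorems for Markov renewal processes under irreducibility assumptions are in \cite{PS,Nu}. Fitzsimmons \cite{Fi} proves a ratio ergodic theorem for additive functionals whose exceptional set consists of starting points. Here the initial law is arbitrary, and the exceptional set consists of terminal locations.

The dependence of a limit on the clock has been studied for local time penalizations in \cite{PYY,TY}. For deterministic times, ratios of transition probabilities are known not to converge in general, even for reversible chains \cite{Ko}. The comparison of time shifts in Section~\ref{s:chains} uses an idea from \cite{CE,KO}.

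\section{Campbell measures and marks}\label{s:campbell}

We use two standard facts. The space $(\Omega,\cF^0)$ is isomorphic to a universally measurable subset of a Polish space \cite[IV.19]{DM}, so finite measures on $\Omega\times(0,\infty)$ can be disintegrated. Densities and disintegrations of finite kernels with standard Borel target can be chosen jointly measurable in the parameter \cite[Chapter 1]{Ka}. Functions of the starting point may be only universally measurable, which is enough for our purposes.

Given the path, place random \emph{marks} on $(0,\infty)$ as follows. Take a Poisson process whose intensity is the diffuse part $M^c$ of $M$, and add each atom $t$ of $M$ independently with probability $M(\{t\})$. Let $\tau_1<\tau_2<\cdots$ be the marks, with $\tau_n:=\infty$ if there are fewer than $n$. Put $\tau_0:=0$ and $Y_n:=X_{\tau_n}$. Expressions involving $Y_n$ are understood to be restricted to $\{\tau_n<\infty\}$. The conditional intensity of the marks is $M$, so
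\begin{equation}\label{e:marks}
W[\Phi]=\sum_{n\ge1}\bP[\Phi(X,\tau_n);\,\tau_n<\infty],\qquad\Phi\ge0.
\end{equation}
Put $N(y;dz,ds):=\bP^y\{Y_1\in dz,\ \tau_1\in ds\}$ and $\varphi(y):=\bP^y[1-e^{-\tau_1}]>0$.

\begin{lemma}\label{l:renewal}
Let $\nu$ be any initial law. On $\{\tau_n<\infty\}$, given the path and the marks up to $\tau_n$, the pair $(Y_{n+1},\tau_{n+1}-\tau_n)$ has the possibly defective law $N(Y_n;\cdot)$ under $\bP^\nu$. Moreover,
\begin{equation}\label{e:finite}
\sum_{n\ge0}\bP^\nu[\varphi(Y_n);\,t\le\tau_n\le t+1]\le e,\qquad t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Given the path, there is no mark in $(0,t]$ with probability
\[
\chi_t:=e^{-M^c((0,t])}\prod_{s\le t}(1-M(\{s\})),
\]
and no mark in $(s,s+t]$ with probability $\chi_t\circ\theta_s$. So the marks can be generated from independent uniform variables $V_1,V_2,\dots$ by
\[
\tau_{n+1}=\tau_n+\inf\{t:\chi_t\circ\theta_{\tau_n}\le V_{n+1}\}.
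\]
For fixed values of the $V_j$ these are stopping times, and the strong Markov property gives the first claim. Consequently
\[
\sum_{n\ge0}\bP^\nu[e^{-\tau_n}\varphi(Y_n);\,\tau_n\ge t]=\sum_{n\ge0}\bP^\nu[e^{-\tau_n}-e^{-\tau_{n+1}};\,\tau_n\ge t]\le e^{-t},
\]
which implies \eqref{e:finite}.
\end{proof}

By \eqref{e:marks} we may, and from now on do, take $\rho$ to be the normalization of $\sum_{n\ge1}2^{-n}\bP\{Y_n\in\cdot\}$. Then
\begin{equation}\label{e:rho}
\bP\{Y_1\in\cdot\}\le2\rho,\qquad\bP^\rho\{Y_1\in\cdot\}\le2\rho.
\end{equation}

By \eqref{e:finite}, the measure $\varphi(X_\xi)e^{-\xi}W$ is finite. The image of this measure under $X_\xi$ is equivalent to $\rho$. Disintegrating it and dividing by the weight gives \eqref{e:disint}, with $W^a\ne0$. If $\sum_i\sup_{(i,i+1]}w<\infty$, then \eqref{e:finite} gives $W^a[w(\xi)]<\infty$ for almost every $a$. This applies to each bounded integrable unimodal $w$. By monotonicity it applies simultaneously to all the functions $e^{-\lambda t}$, $\lambda>0$.

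\begin{remark}\label{r:restrict}
If $\rho(B)>0$, then $M_B$ is admissible and has Campbell measure $\ind_B(X_\xi)W$. By uniqueness of disintegrations, replacing $M$ with $M_B$ only multiplies $W^a$ by a positive constant, for almost every $a\in B$. To study recurrent locations we may therefore replace $M$ with $M_C$ and assume that $\rho(C)=1$. Up to null sets, this does not change $\cI$, $\Gamma$ or $\Pi$.
\end{remark}

\section{A ratio ergodic theorem for the marks}\label{s:ratio}

Assume in this section that $\rho(C)=1$. By \eqref{e:rho} there is a kernel $\widehat N$ with
\[
\rho(dy)\,N(y;da,ds)=\rho(da)\,\widehat N(a;dy,ds).
\]
For functions $f$ on $E$ and $v$ on $E\times\bR$, put
\[
\sT f(a):=\int f(y)\,\widehat N(a;dy,ds),\qquad\sS v(a,t):=\int v(y,t-s)\,\widehat N(a;dy,ds),
\]
and $\sG:=\sum_{n\ge0}\sS^n$. The operator $\sT$ is a positive contraction of $L^1(\rho)$, with adjoint $\sP h(y):=\bP^y[h(Y_1)]$. If $\rho(B)=0$, then $\sT\ind_B=0$ a.e. Hence $\sS$ preserves inequalities that hold for all $t$ outside a null set of $a$, and we interpret inequalities between functions of $(a,t)$ in that sense.

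Let $\cV$ be the set of measurable $v\ge0$ that vanish for $t<0$, are nondecreasing and right continuous in $t$, and have $v(\cdot,\infty)\in L^1(\rho)$. When applying $\sS$ or $\sG$, we identify $f\in L^1(\rho)$ with $f(a)\ind\{t\ge0\}$.

Suppose that the sequence of locations and times in Lemma~\ref{l:renewal} is started from a finite measure giving mass $v(a,t)\rho(da)$ to $da\times[0,t]$. Its expected number of visits to $da\times[0,t]$ is then $\sG v(a,t)\rho(da)$. By \eqref{e:finite}, $\sG v$ is therefore finite for $v\in\cV$.

Put $u:=\sG1$, so that $u\ge1$ for $t\ge0$. By \eqref{e:marks} and \eqref{e:rho},
\begin{equation}\label{e:Wu}
W^a\{\xi\le t\}\le2u(a,t).
\end{equation}
In particular, $\sum_n\sT^n1=u(\cdot,\infty)=\infty$ a.e.

\begin{proposition}\label{p:ratio}
For every $v\in\cV$ and almost every $a$,
\[
\lim_{t\to\infty}\frac{\sG v(a,t)}{u(a,t)}=\rho[v(\cdot,\infty)\mid\cI](a).
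\]
\end{proposition}

We need three lemmas. The first two use the following form of Hopf's maximal lemma. Let $\sA$ be a positive contraction of an $L^1$ space and let $g\in L^1$. Put $b_0:=0$ and $b_{n+1}:=(g+\sA b_n)^+$. Then
\begin{equation}\label{e:hopf}
\int_{\{\sup_nb_n>0\}}g\ge0.
\end{equation}
Here is the proof, essentially that of \cite{Ga}. The $b_n$ increase, so $g\ge b_n-\sA b_n$ on $\{b_n>0\}$. The integral of $g$ over this set is thus at least $\int b_n-\int\sA b_n\ge0$. Now let $n\to\infty$.

\begin{lemma}\label{l:max}
For nonnegative $f\in L^1(\rho)$ and $c>0$,
\[
\rho\Big\{a:\sup_{t\ge0}\frac{\sG f(a,t)}{u(a,t)}>c\Big\}\le\frac{\|f\|_1}{c}.
\]
\end{lemma}

\begin{proof}
Take $\sA=\sT$ and $g=f-c$. By induction on $n$, $\sum_{j<n}\sS^jg(a,t)\le b_n(a)$ for all $t$. The left side converges to $\sG f-cu$. So the set in the statement lies in $B:=\{\sup_nb_n>0\}$, and \eqref{e:hopf} gives $c\rho(B)\le\|f\|_1$.
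\end{proof}

\begin{lemma}\label{l:delay}
If $v\in\cV$ and $f:=v(\cdot,\infty)$, then $(\sG f-\sG v)/u\to0$ as $t\to\infty$, for almost every $a$.
\end{lemma}

\begin{proof}
We first show that for each $s>0$,
\begin{equation}\label{e:slow}
u(a,t-s)/u(a,t)\to1\quad\text{for almost every }a.
\end{equation}
Fix $\eps>0$. For each $R$, the operator $\sS$ is a positive contraction of $L^1(E\times[0,R],\rho\otimes dt)$, where functions are extended by $0$ to negative times. Apply \eqref{e:hopf} to it with $g=\ind\{t<2s\}-\eps$. The sums $\sum_{j<n}\sS^jg$ are at most $b_n$, and they converge to $(1-\eps)u(a,t)-u(a,t-2s)$. Letting $R\to\infty$, we find that
\[
A:=\{(a,t):t\ge0,\ u(a,t-2s)<(1-\eps)u(a,t)\}
\]
has measure at most $2s/\eps$. So almost every section $A_a$ has finite Lebesgue measure. If $u(a,t-s)<(1-\eps)u(a,t)$, then $[t,t+s]\subset A_a$ by monotonicity. The set of such $t$ is therefore bounded, and \eqref{e:slow} follows.

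Now put $f_s:=v(\cdot,s)\wedge s$. Since $v(a,t)\ge f_s(a)\ind\{t\ge s\}$,
\[
0\le\sG f(a,t)-\sG v(a,t)\le\sG(f-f_s)(a,t)+s\big(u(a,t)-u(a,t-s)\big).
\]
As $s\to\infty$ we have $\|f-f_s\|_1\to0$. The claim follows from \eqref{e:slow} and Lemma~\ref{l:max}.
\end{proof}

\begin{lemma}\label{l:invariant}
\begin{itemize}
\item[(a)] Almost surely $\Gamma=\{|M|=\infty\}=\{\tau_1<\infty\}$. On this event $\tau_n<\infty$ and $\pi(Y_n)=\Pi$ for all $n\ge1$.
\item[(b)] A bounded Borel function $h$ on $C$ satisfies $\sP h=h$ a.e.\ if and only if it is $\cI$-measurable. In that case $h(Y_1)=h(Y_0)$ $\bP^\rho$-a.s., and $\sG h=hu$.
\end{itemize}
\end{lemma}

\begin{proof}
If $h$ is bounded and $\sP h-h$ has constant sign, then
\[
\int|\sP h-h|\sum_{j<n}\sT^j1\,d\rho=\Big|\int(\sP^nh-h)\,d\rho\Big|\le2\|h\|_\infty.
\]
Since $\sum_j\sT^j1=\infty$, this forces $\sP h=h$. In particular $\sP1=1$, so there are either no marks or infinitely many. A path with $0<|M|<\infty$ receives a finite nonzero number of marks with positive probability. A path with $|M|=\infty$ receives marks almost surely. Together with \eqref{e:marks} and the definition of $\Pi$, this proves (a).

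Suppose that $\sP h=h$. Then $\sP(h^2)\ge h^2$, so $\sP(h^2)=h^2$, and hence $h(Y_1)=h(Y_0)$ $\bP^\rho$-a.s. Thus, for $B=\{h\le r\}$, there are $\bP$-a.s.\ no two marks with one location in $B$ and the other in $C\setminus B$. A path with $M_B\ne0$ and $M_{C\setminus B}\ne0$ receives two such marks with positive probability. Therefore $B\in\cI$.

Conversely, let $h$ be $\cI$-measurable. By (a), $h(Y_{n+1})=h(Y_n)$ $\bP$-a.s.\ on $\Gamma$ for all $n\ge1$. By the choice of $\rho$, this gives $h(Y_1)=h(Y_0)$ $\bP^\rho$-a.s., so $\sP h=h$. It also shows that $\widehat N(a;\cdot)$ is carried by $\{(y,s):h(y)=h(a)\}$ for almost every $a$, so $\sG h=hu$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{p:ratio}.}
By Lemma~\ref{l:delay} it suffices to show that $\sG f/u\to\rho[f\mid\cI]$ a.e.\ for all $f\in L^1(\rho)$. By Lemma~\ref{l:max}, the functions $f$ with this property form a closed subspace $L$. By Lemma~\ref{l:invariant}(b), $L$ contains the bounded $\cI$-measurable functions.

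Let $k\in L^1(\rho)$ be nonnegative. For $t\ge0$ we have $\sG k=k+\sG(\sS k)$. Also $\sS k\in\cV$ and $\sS k(\cdot,\infty)=\sT k$. Lemma~\ref{l:delay} gives $\sG(k-\sT k)=k+o(u)=o(u)$. Lemma~\ref{l:invariant}(b) gives $\rho[k-\sT k\mid\cI]=0$. Hence $k-\sT k\in L$.

If $h\in L^\infty(\rho)$ annihilates $L$, it follows that $\sP h=h$. Then $h\in L$, so $\int h^2\,d\rho=0$. By the Hahn--Banach theorem, $L=L^1(\rho)$.\qed

\section{The limit of the conditioned process}\label{s:limit}

A martingale argument takes us from the marks to functionals of the whole path.

\begin{proposition}\label{p:path}
Let $F$ be bounded and $\cF^0$-measurable. For almost every $a\in C$,
\begin{equation}\label{e:cesaro}
\lim_{t\to\infty}\frac{W^a[F;\,\xi\le t]}{W^a\{\xi\le t\}}=\bP[F\mid\Pi=\pi(a)].
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\rho(C)=1$ and $0\le F\le1$. For a bounded $H\ge0$ depending on the path and the marks, define $U_H$, right continuous in $t$, by
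\[
U_H(a,t)\,\rho(da)=\sum_{j\ge1}\bP[H;\,Y_j\in da,\ \tau_j\le t].
\]
By \eqref{e:marks}, $U_F(a,t)=W^a[F;\,\xi\le t]$. We will show that almost everywhere
\begin{equation}\label{e:UF}
U_F(a,t)/u(a,t)\longrightarrow\ell(a):=\bP(\Gamma)\,\bP[F\mid\Pi=\pi(a)].
\end{equation}
Dividing by the case $F=1$ then gives \eqref{e:cesaro}.

Put $F_n:=\bP[F\mid Y_j,\tau_j,\ 1\le j\le n]$. In $U_{F_n}$, the terms with $j<n$ are bounded in $t$. By Lemma~\ref{l:renewal} the other terms add up to $\sG v$, where
\[
v(a,t)\rho(da)=\bP[F;\,Y_n\in da,\ \tau_n\le t].
\]
By Lemma~\ref{l:invariant}(a), for Borel $A\subset[0,1]$,
\[
\int_{\{\pi\in A\}}v(a,\infty)\,\rho(da)=\bP[F;\,\Pi\in A],\qquad\rho\{\pi\in A\}=\frac{\bP\{\Pi\in A\}}{\bP(\Gamma)}.
\]
Thus $\rho[v(\cdot,\infty)\mid\cI]=\ell$. Proposition~\ref{p:ratio} gives $U_{F_n}/u\to\ell$, and this limit does not depend on $n$.

Fix $\eps>0$ and put $\sigma:=\inf\{j>n:|F_j-F_n|>\eps\}$. Let $k_n$ be the $\rho$-density of $\bP\{\sigma<\infty,\ Y_\sigma\in\cdot\}$. In $U_F-U_{F_n}$ the terms with $j\le n$ vanish. In a term with $j>n$ we may replace $F-F_n$ by $F_j-F_n$, whose absolute value is at most $\eps+\ind\{\sigma\le j\}$. The Markov property of the marks at $\sigma$ and \eqref{e:Wu} give
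\[
|U_F-U_{F_n}|\le2\eps u+\sG k_n.
\]
By Lemma~\ref{l:max},
\[
\rho\Big\{\limsup_{t\to\infty}|U_F/u-\ell|>3\eps\Big\}\le\eps^{-1}\,\bP\Big\{\sup_{j>n}|F_j-F_n|>\eps\Big\}.
\]
The right side tends to $0$ as $n\to\infty$, because the martingale $(F_n)$ converges. This proves \eqref{e:UF}.
\end{proof}

\begin{lemma}\label{l:abel}
Let $a\in C$ satisfy \eqref{e:cesaro} and $W^a\{\xi\le t\}<\infty$ for all $t$. Put $\Delta:=F-\bQ^a_0[F]$. For each $\eps>0$ there is $b<\infty$ with the following property. If $w\geq0$ is bounded, integrable and unimodal, $w^*(t):=\sup_{s\ge t}w(s)$, and $W^a[w(\xi)]<\infty$, then
\[
|W^a[\Delta\,w(\xi)]|\le2\eps\,W^a[w^*(\xi)]+2b\sup w.
\]
\end{lemma}

\begin{proof}
By \eqref{e:cesaro} there is $b$ such that $|W^a[\Delta;\,\xi\in I]|\le\eps W^a\{\xi\in I\}+b$ for all intervals $I=(0,t]$. By passing to limits, the same holds for $I=(0,t)$. For $0<r<\sup w$, the set $\{w^*>r\}$ is an interval of one of these forms, and $\{w>r\}$ is obtained from it by removing a smaller one. Hence
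\[
|W^a[\Delta;\,w(\xi)>r]|\le2\eps W^a\{w^*(\xi)>r\}+2b.
\]
Integrate over $r$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{t:main}.}
For $a\in D$ we have $e^{-\lambda\xi}\to1$ in $L^1(W^a)$, which gives (i). For almost every $a\in C$ we have $W^a[e^{-\lambda\xi}]\to\infty$, while $W^a\{\xi\le t\}<\infty$. So $\bQ^a_\lambda\{\xi\le t\}\to0$. Lemma~\ref{l:abel} with $w(t)=w^*(t)=e^{-\lambda t}$ gives $\limsup_{\lambda\downarrow0}|\bQ^a_\lambda[\Delta]|\le2\eps$ for every $\eps$. This proves (ii).

For (iii), use Lemma~\ref{l:invariant}(a) to modify $\Gamma$ and $\Pi$ on a $\bP$-null set, so that $\Gamma=\{|M_C|=\infty\}$ and
\[
\Pi=\limsup_{t\to\infty}\frac{1}{M_C((0,t])}\int_{(0,t]}\pi(X_s)\,M_C(ds)\quad\text{on }\Gamma.
\]
Both are now shift invariant. Let $\kappa(r,da)$ be the conditional law of $a$ given $\pi(a)=r$ under $\rho(\cdot\mid C)$, with $\kappa:=0$ if $\rho(C)=0$. Define measures on triples $(a,\omega,\xi)$ by
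\[
J^y[\Phi]:=\bP^y\Big[\int\frac{\Phi(X_t,X,t)}{W^{X_t}[1]}\,M_D(dt)+\ind_\Gamma\int\Phi(a,X,\infty)\,\kappa(\Pi,da)\Big],
\]
and put $J:=\int\mu(dy)J^y$. Then $J=\int\tilde\rho(da)\,\delta_a\otimes\bQ^a_0$, where $\tilde\rho:=\rho|_D+\bP[\kappa(\Pi,\cdot);\Gamma]$ is finite and equivalent to $\rho$. The Markov property of $X$ gives
\begin{equation}\label{e:J}
J[Z\,\Phi(a,\theta_t\omega,\xi-t);\,\xi>t]=\bP\big[Z\,J^{X_t}[\Phi]\big].
\end{equation}
In particular, $J^{X_t}$ is almost surely finite.

For those $y$ with $J^y$ finite, choose $p_s(y,a;\cdot)$, jointly measurable, so that
\[
J^y[g(a)f(X_s);\,\xi>s]=J^y[g(a)\,p_s(y,a;f)]
\]
for all bounded Borel $f,g$. Put $p_s:=0$ for other $y$. Two applications of \eqref{e:J} give
\[
J[g(a)Zf(X_{t+s});\,\xi>t+s]=J[g(a)Z\,p_s(X_t,a;f);\,\xi>t].
\]
Since $g$ is arbitrary, and $\cF^0_t$ and the Borel field of $E$ are countably generated, (iii) follows.\qed

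\section{Densities and Doob $h$-transforms}\label{s:doob}

We will use the following form of Scheff\'e's lemma. If $d_n\ge0$ have mean at most $1$, and $\liminf_n d_n\ge d$ for some $d\ge0$ of mean $1$, then $d_n\to d$ in $L^1$.

\bigskip
\noindent{\bf Proof of Theorem~\ref{t:density}.}
We have $\rho\ll m$. For $Z\geq0$ the Markov property gives
\[
\int_BW^a[Z;\,\xi>t]\,\rho(da)=\int_B\bP[Z\,r(X_t,a)]\,m(da).
\]
So for almost every $a\in D$,
\[
\frac{d\rho}{dm}(a)\,W^a[Z;\,\xi>t]=\bP[Z\,r(X_t,a)].
\]
This holds for all $Z$ at once, because both sides are finite measures on a countably generated $\sigma$-field. Divide by the case $t=0$, $Z=1$. With Theorem~\ref{t:main}(i), this proves \eqref{e:h} on $D$.

Now assume that $\rho(C)=1$. By Lemma~\ref{l:invariant}(b), for almost every $y$ the $\bP^y$-law of $Y_1$ is a probability measure carried by $\{\pi=\pi(y)\}$. It is absolutely continuous with respect to $m$, so this class has positive $m$-measure. There are only countably many such classes, which proves the first assertion.

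Fix a class $C_i$ and replace $M$ with $M_{C_i}$, as in Remark~\ref{r:restrict}. Then $\cI$ is trivial and $\bQ^a_0=\bP(\cdot\mid\Gamma)\otimes\delta_\infty$. The event $\Gamma=\{|M|=\infty\}$ is shift invariant. This gives the second equality in \eqref{e:h}, with $h(y):=\bP^y\{|M|=\infty\}$.

It remains to prove uniform convergence. Let $\eta$ be the law of $X_t$. Let $B_0$ be a $\rho$-null set that carries the part of $m$ singular to $\rho$. By the Markov property and Lemma~\ref{l:invariant}(a), for $\eta$-almost every $y$,
\[
\bP^y[|M_{B_0}|]=0,\qquad\bP^y\{0<|M|<\infty\}=0.
\]
For such $y$, the $\bP^y$-law of $Y_1$ is absolutely continuous with respect to $\rho$ and has mass $h(y)$. Write $\bP^y\{Y_1\in da,\ \tau_1\le s\}=v_y(a,s)\rho(da)$, with $v_y\in\cV$ jointly measurable. The Markov property at $t$ shows that, for almost every $a$,
\[
W^a[Z;\,t<\xi\le t+s]=\bP[Z\,\sG v_{X_t}(a,s)]\quad\text{for all $Z$ and $s$}.
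\]
Hence $\bQ^a_\lambda[Z;\,\xi>t]=\bP[Zd_\lambda]$, where
\[
d_\lambda:=e^{-\lambda t}\,\frac{\int_0^\infty e^{-\lambda s}\,\sG v_{X_t}(a,s)\,ds}{\int_0^\infty e^{-\lambda s}\,W^a\{\xi\le s\}\,ds}.
\]
By Proposition~\ref{p:ratio}, \eqref{e:UF} and Fubini's theorem, for almost every $a$ we have
\[
\lim_{s\to\infty}\frac{\sG v_{X_t}(a,s)}{W^a\{\xi\le s\}}=\frac{h(X_t)}{\bP(\Gamma)}\qquad\bP\text{-a.s.}
\]
The denominator of $d_\lambda$ tends to infinity, so $\liminf_{\lambda\downarrow0}d_\lambda\ge h(X_t)/\bP(\Gamma)$. The right side has mean $1$, and therefore $d_\lambda$ converges to it in $L^1(\bP)$.\qed

\bigskip
\noindent{\bf Proof of Corollary~\ref{c:point}.}
Apply Theorem~\ref{t:density} with $m=\rho=\delta_a$. Almost surely $\{M\ne0\}=\{T_a<\infty\}$. If $a\in D$, the strong Markov property gives $r(y,a)=c\,\bP^y\{T_a<\infty\}$ with $0<c<\infty$. If $a\in C$, then $|M|=\infty$ on $\{T_a<\infty\}$ by Lemma~\ref{l:invariant}(a). Hence $\bP^a\{|M|=\infty\}=1$ and $h_a(y)=\bP^y\{T_a<\infty\}$. In both cases the result follows from \eqref{e:h} and the identity $\{K_a>t\}=\{T_a\circ\theta_t<\infty\}$.\qed

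\section{Other clocks: general processes}\label{s:unimodal}

\noindent{\bf Proof of Theorem~\ref{t:unimodal}.}
Assume \eqref{e:flat}. After discarding finitely many terms and rescaling, we have $w_n(1)=1$ and $w_n\le c$. On $D$, use dominated convergence. For $a\in C$, Fatou's lemma gives $W^a[w_n(\xi)]\to\infty$, so $\bQ^a_{w_n}\{\xi\le t\}\to0$. For $t\ge1$, unimodality gives $w_n(t)\ge1\wedge w_n^*(t)$. Thus $w_n^*\le cw_n+c\ind_{(0,1)}$. By Lemma~\ref{l:abel}, $\limsup_n|\bQ^a_{w_n}[\Delta]|\le2c\eps$ for every $\eps>0$.

For the converse, let $X$ be motion to the right on $\bR$ at unit speed, and let $M$ count the visits to $0$. Let $-X_0$ have an arbitrary law $\gamma$ on $(0,\infty)$. Then $0\in D$, and part (i) implies that $w_n\gamma/\gamma[w_n]\to\gamma$ in total variation. Taking $\gamma=\frac12(\delta_1+\delta_t)$ gives the first condition in \eqref{e:flat}.

If the second condition fails, choose $n_j\uparrow\infty$ and $t_j$ with $w_{n_j}(t_j)\ge4^jw_{n_j}(1)>0$. Take $\gamma=\frac12\delta_1+\sum_{j\ge1}2^{-j-1}\delta_{t_j}$. The measure $w_{n_j}\gamma/\gamma[w_{n_j}]$ gives mass at most $2^{-j}$ to the point $1$, a contradiction.\qed

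\begin{remark}
Unimodality cannot simply be dropped. Let $X$ rotate at unit speed on $\bR/\mathbb Z$ from a uniform start, and let $M$ be Lebesgue measure. The uniform densities on $(0,n]\cup\bigcup_{n\le i<n^2}(i,i+\frac12]$ satisfy \eqref{e:flat}, but the conditional law of $X_0$ converges to the uniform law on a half circle. We do not have a criterion that covers arbitrary clocks and arbitrary right processes at once.
\end{remark}

\section{Other clocks: Markov chains}\label{s:chains}

\subsection{A chain with no limit}

\noindent{\bf Proof of Theorem~\ref{t:chains}(ii).}
Pass to the subsequence and put $\tilde\nu_n:=\nu_n/\beta_n$. These measures give mass at most $1$ to unit intervals, and they tend to $0$ on bounded sets. Fix $\delta\in(0,\frac14)$, to be chosen at the end.

The chain has states $a,b_0,b_1$, each with total jump rate $1$, and disjoint finite strings of states $L_1,L_2,\dots$. From $a$ it is killed or moves to $b_0$ or $b_1$. From $b_i$ it enters a string $L_j$ with $j\equiv i\pmod2$. It runs through the string in order and then returns to $a$. Choose the jump probabilities so that, on leaving $a$, it takes the route through $L_j$ with probability $\delta^j$. Since $\vartheta:=\sum_{j\ge1}\delta^j<\frac13$, the chain is transient. It is also irreducible.

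Given a number $s_j>5$, we choose the length and rates of $L_j$ so that its passage time has mean $s_j-4$ and variance at most $\frac12$. The passage time then lies in $[s_j-5,s_j-3]$ with probability at least $\frac12$.

Start at $a$. For a word $\mathbf j=(j_1,\dots,j_r)$ with $r\ge0$, put $|\mathbf j|:=j_1+\dots+j_r$. Let $c_n(\mathbf j)$ be the expected $\tilde\nu_n$-mass of the $(r+1)$th sojourn interval at $a$, given that the first $r$ routes are $j_1,\dots,j_r$. Then
\begin{equation}\label{e:words}
\beta_n^{-1}\,\bP^a\{X_{\zeta_n}=a\}=\sum_{\mathbf j}\delta^{|\mathbf j|}c_n(\mathbf j).
\end{equation}
An interval of length $l$ has mass at most $l+1$. So $c_n(\mathbf j)\le2$, and $c_n(\mathbf j)\to0$ by dominated convergence.

Choose the $s_j$ inductively. Given $L_1,\dots,L_{j-1}$, take $n_j>n_{j-1}$ so large that $\tilde\nu_{n_j}((0,6])<\frac12$ and the words with all letters less than $j$ contribute at most $\delta^{j+1}$ to \eqref{e:words}. Then pick $s_j$ with $\tilde\nu_{n_j}([s_j,s_j+1])\ge\frac12$. Necessarily $s_j>5$.

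The words other than $(j)$ that contain a letter at least $j$ have total weight at most
\[
\sum_{i>j}\delta^i+\sum_{r\ge2}r\vartheta^{r-1}\sum_{i\ge j}\delta^i\le10\,\delta^{j+1}.
\]
So for $n=n_j$, all the words other than $(j)$ contribute at most $21\delta^{j+1}$ to \eqref{e:words}. The whole sum is at most $8\delta^j$.

Given that the first route is $j$, consider the event that
\begin{itemize}
\item the first two holding times lie in $(0,1)$ and $(1,2)$ respectively,
\item the passage time of $L_j$ lies in $[s_j-5,s_j-3]$,
\item the next holding time at $a$ exceeds $5$.
\end{itemize}
Its probability is at least $2c_0$, for an absolute constant $c_0>0$. On this event $X_1=b_{j\bmod2}$, and $X=a$ throughout $[s_j,s_j+1]$. Hence
\[
\beta_{n_j}^{-1}\,\bP^a\{X_1=b_{j\bmod2},\ \zeta_{n_j}>1,\ X_{\zeta_{n_j}}=a\}\ge c_0\delta^j.
\]
It follows that $\bP^a\{X_1=b_0,\ \zeta_{n_j}>1\mid X_{\zeta_{n_j}}=a\}$ is at least $c_0/8$ for even $j$. For odd $j$ it is at most $21\delta/c_0$, since route $j$ avoids $b_0$. Take $\delta<c_0^2/168$.\qed

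\subsection{The criterion}

\noindent{\bf Proof of Theorem~\ref{t:chains}(i).}
Suppose that \eqref{e:chainlimit} always holds. The measures $\nu_n/\beta_n$ are vaguely relatively compact on $[0,\infty)$. By part (ii), no limit point $\nu$ is zero. Apply \eqref{e:chainlimit} to a single state killed at rate $1$. The uniform bound on unit intervals lets us pass to the limit, and we find that the normalization of $e^{-s}\nu(ds)$ is $e^{-s}\,ds$. So every limit point is a positive multiple of Lebesgue measure. This implies \eqref{e:flat2}.

Conversely, assume \eqref{e:flat2}. The measures $\hat\nu_n:=\nu_n/\nu_n((0,1])$ converge vaguely to Lebesgue measure. For large $n$ they give mass at most some $c$ to each unit interval. Let $p_t(y,z)$ be the transition function of the chain, set equal to $0$ for $t\le0$, and put
\[
H_n(y,s):=\int p_{t-s}(y,a)\,\hat\nu_n(dt),\qquad s\in\bR,
\]
with $H_n:=0$ at the cemetery. The left side of \eqref{e:chainlimit} equals
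\begin{equation}\label{e:H}
\bP^x[Z\,H_n(X_t,t)]/H_n(x,0).
\end{equation}

For $f\ge0$ put $\|f\|:=\sum_{i\in\mathbb Z}\sup_{[i,i+1]}f$. Then $\int f(t-s)\,\hat\nu_n(dt)\le c\|f\|$ for every $s$. Let $q$ be the total jump rate at $a$, including killing. If $f(t+l)\ge e^{-ql}f(t)$ for all $t$ and all $l\ge0$, then
\begin{equation}\label{e:amalgam}
\sup_{[i,i+1]}f\le e^{2q}\int_{i+1}^{i+2}f(t)\,dt.
\end{equation}

\emph{Transient case.} Put $r(y,a):=\int_0^\infty p_t(y,a)\,dt=\bP^y\{T_a<\infty\}\,r(a,a)$. The function $t\mapsto p_t(y,a)$ is continuous except possibly at $0$. By \eqref{e:amalgam} its norm is at most $e^{2q}r(a,a)$. So $H_n(y,s)\to r(y,a)$, with a bound that is uniform in $y$. Now \eqref{e:H} gives \eqref{e:chainlimit}.

\emph{Recurrent case.} Here $K_a=\infty$, and $H_n(a,s)\to\infty$ for each $s$. If $q=0$, there is only one state and the claim is immediate. Let $q>0$. We first show that
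\begin{equation}\label{e:shift}
H_n(a,s)/H_n(a,0)\to1,\qquad s\in\bR.
\end{equation}
Let $g_j$ be the gamma density with shape $j$ and rate $q$, set equal to $0$ on $(-\infty,0]$. Let $R_j$ be the total length of the first $j$ excursions from $a$. These lengths are independent of the holding times at $a$, so
\[
p_t(a,a)=q^{-1}\sum_{j\ge1}\bP^a[g_j(t-R_{j-1})].
\]
Fix $s\in\bR$ and $\eps\in(0,1)$. There is $\delta>0$ such that, for all large $j$ and $|t-j/q|\le\delta j$,
\[
g_j(t-s)/g_j(t)=(1-s/t)^{j-1}e^{qs}\ge1-\eps.
\]
Thus $e_j:=((1-\eps)g_j-g_j(\cdot-s))^+$ is at most $g_j$, and for large $j$ it vanishes on that range of $t$. By \eqref{e:amalgam} applied to $g_j$, and Chernoff's bound, $\sum_j\|e_j\|<\infty$. Consequently, for every $s'$,
\[
H_n(a,s'+s)\ge(1-\eps)H_n(a,s')-cq^{-1}\sum_j\|e_j\|.
\]
Since $s$, $s'$ and $\eps$ are arbitrary, \eqref{e:shift} follows.

The strong Markov property gives $H_n(y,s)\ge\bP^y[H_n(a,s+T_a)]$. By \eqref{e:shift} and Fatou's lemma,
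\[
\liminf_nH_n(y,s)/H_n(a,0)\ge1\quad\text{for all $y$ and $s$}.
\]
On the other hand, $H_n(a,-1)=\sum_yp_1(a,y)H_n(y,0)$, where the coefficients are positive and add up to $1$. Another use of \eqref{e:shift} and Fatou's lemma gives $H_n(x,0)/H_n(a,0)\to1$. So the density $H_n(X_t,t)/H_n(x,0)$ in \eqref{e:H} has lower limit at least $1$ and mean at most $1$. It therefore converges to $1$ in $L^1(\bP^x)$, which is \eqref{e:chainlimit}.\qed

\subsection{Gamma clocks}

\noindent{\bf Proof of Corollary~\ref{c:gamma}.}
Let $k>1$. As $\lambda\downarrow0$, the law of $\zeta$ gives mass $O(\lambda^k)$ to $(0,t]$, and mass at least a constant times $\lambda$ to $[\lambda^{-1},\lambda^{-1}+1]$. Theorem~\ref{t:chains}(ii) supplies a chain with no limit. This chain satisfies all the hypotheses of \cite{EH}.

Let $k\le1$. Take $M$ to be Lebesgue measure and $w_\lambda(t):=t^{k-1}e^{-\lambda t}$, so that the conditional law is $\bQ^a_{w_\lambda}$. Since $W[\xi^{k-1};\,\xi\le1]<\infty$, the same is true of $W^a$ for almost every $a$. If $W^a[\xi^{k-1}]<\infty$, then $\bQ^a_{w_\lambda}$ converges in total variation, by monotone convergence.

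Otherwise $a\in C$ and $W^a[w_\lambda(\xi)]\to\infty$, so $\bQ^a_{w_\lambda}\{\xi\le t\}\to0$ for all $t$. Replacing $w_\lambda$ with the nonincreasing function $w_\lambda\wedge1$ changes $W^a[w_\lambda(\xi)]$ and $W^a[Z\,w_\lambda(\xi)]$ by bounded amounts. Lemma~\ref{l:abel} then gives $\bQ^a_{w_\lambda}[Z]\to\bQ^a_0[Z]$ for almost every such $a$.\qed

\end{document}
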